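\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cl}{\overline{\DD}{}^n}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[A Brown--Shields theorem on the polydisk]
{A Brown--Shields theorem for the Dirichlet space of the polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

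\begin{abstract}
Let $\cD_n$ be the Dirichlet space of the polydisk $\DD^n$.
We prove that a function $f\in\cD_n$ which does not decay too rapidly near the
torus is cyclic if and only if its radial zero set has capacity zero.
The result holds in every dimension and requires no boundary regularity.
It applies, for instance, to all zero-free functions of bounded argument.
It also shows that cyclicity in $\cD_n$ depends only on the modulus,
and that invertible elements are cyclic.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

For a holomorphic function $f(z)=\sum_k a_kz^k$ on the polydisk $\DD^n$, put
$$
\|f\|^2:=\sum_k(k_1+1)\cdots(k_n+1)|a_k|^2 .
$$
The functions with $\|f\|<\infty$ form the \emph{Dirichlet space} $\cD_n$;
for $n=1$ this is the classical Dirichlet space.
Write $[f]$ for the closure in $\cD_n$ of the polynomial multiples of $f$,
and call $f$ \emph{cyclic} when $[f]=\cD_n$.

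Let $f^*(\zeta):=\lim_{r\to1^-}f(r\zeta)$ wherever the limit exists, and let
$Z(f):=\{\zeta\in\TT^n:f^*(\zeta)=0\}$.
A Borel subset of $\cl$ has \emph{capacity zero}, or is \emph{polar},
if it is a null set for every finite positive measure $\mu$ such that
$$
\iint\prod_{j=1}^n\log\frac{4}{|1-z_j\bar\zeta_j|}\,d\mu(z)\,d\mu(\zeta)<\infty .
$$

If $f$ is cyclic, then it is outer and $Z(f)$ is polar.
Brown and Shields \cite{BS} proved this for $n=1$ and conjectured the converse.
El-Fallah, Kellay and Ransford \cite{EKR} confirmed the conjecture for certain thin
zero sets, but Chen, Fang and Guo \cite{CFG} have recently disproved it in general.
The problem is therefore to find out when capacity does decide cyclicity.
In several variables, where the question was raised in \cite{BCLSS},
the answer has been known essentially only for polynomials and for functions
built from functions of one variable. We review this work in \S\ref{S:earlier}.

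Set $\delta(z):=\max_j(1-|z_j|)$, a quantity comparable to the distance from $z$
to $\TT^n$. We shall prove the following.

\begin{thm}\label{T:main}
For each $n\ge1$ there exists $\gamma>0$ with the following property.
Let $f\in\cD_n$, and suppose that
\begin{equation}\label{E:lower}
|f(z)|\ge|g(z)|^N\exp\bigl(-C\delta(z)^{-\gamma}\bigr)\qquad(z\in\DD^n)
\end{equation}
for some constant $C$, some integer $N\ge1$ and some cyclic $g\in\cD_n$
(for example $g=1$). Then $f$ is cyclic if and only if $Z(f)$ has capacity zero.
\end{thm}

\begin{rems}
(i) We assume nothing about continuity or boundedness of $f$, and nothing about
the geometry of $Z(f)$. The factor $|g|^N$ allows $f$ to vanish on parts of
$\partial\DD^n$ away from the torus.

(ii) The statement is false for $\gamma=1$. It is also false, when $n=2$,
if $\delta(z)$ is replaced by the distance to $\partial\DD^n$, even for outer
functions with a polynomial lower bound. Examples are given in \S\ref{S:earlier}.
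We do not determine the best value of $\gamma$.
\end{rems}

The first consequence is a criterion in which no lower bound appears.

\begin{cor}\label{C:Bloch}
Let $f\in\cD_n$ have no zeros in $\DD^n$, and suppose that $\log f$ is a Bloch
function, that is,
\begin{equation}\label{E:Bloch}
\sup_{z\in\DD^n}(1-|z_j|)\Bigl|\frac{\partial_jf(z)}{f(z)}\Bigr|<\infty
\qquad(j=1,\dots,n).
\end{equation}
Then $f$ is cyclic if and only if $Z(f)$ has capacity zero.
\end{cor}

By the Schwarz--Pick lemma, \eqref{E:Bloch} holds whenever $\arg f$ is bounded,
and in particular whenever $f$ omits a ray from the origin.
It also holds for every quotient of two polynomials without zeros in $\DD^n$.
The second consequence answers, for $\cD_n$, two general questions of Brown and
Shields \cite[Questions~3 and~4]{BS}.

\begin{cor}\label{C:modulus}
Let $f,g\in\cD_n$.
\begin{itemize}
\item[(i)] If $g$ is cyclic and $|f|\ge|g|$ on $\DD^n$, then $f$ is cyclic.
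\item[(ii)] If $1/f\in\cD_n$, then $f$ is cyclic.
\end{itemize}
\end{cor}

Two difficulties stand in the way of Theorem~\ref{T:main}.
When $n\ge2$, one cannot prescribe the boundary modulus of an outer function,
so the one-variable method of truncating $|f^*|$ is unavailable.
Moreover the norm involves the mixed derivative $\partial_1\cdots\partial_n$,
which interacts badly with nonlinear operations.
After some preparation in \S\ref{S:background}, we deal with the second difficulty
in \S\ref{S:product}, using percolation on trees.
The first is addressed in \S\ref{S:flat}, where we construct cutoff functions
that vanish on a given set of small capacity and are very nearly holomorphic.
In \S\ref{S:proof} we divide these cutoffs by $f$ and deduce the theorem and its
corollaries. The last section, \S\ref{S:earlier}, contains the examples and a
comparison with earlier results.

\section{Background on potentials and boundary values}\label{S:background}

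Measures are finite, positive and defined on $\cl$, unless we say otherwise.
Until \S\ref{S:proof}, the constants implied by $\lesssim$ and $O(\cdot)$ depend
only on $n$, except where indicated.
We write $dA$ for normalized volume on $\DD^n$, $\|\cdot\|_2$ for the norm of
$L^2(dA)$, and $m$ for normalized Lebesgue measure on a torus.
For $S\subset[n]:=\{1,\dots,n\}$, put $\partial_S:=\prod_{j\in S}\partial_j$ and
$\db_S:=\prod_{j\in S}\db_j$. The symbol $\nabla_S$ stands for any product
containing exactly one of $\partial_j,\db_j$ for each $j\in S$.

For $|\lambda|\le1$, let
$$
k(\lambda):=2n+5+\log\frac1{1-\lambda},\qquad t(\lambda):=\re k(\lambda).
$$
Then $1\le t\le|k|\le2t$ and $|\arg k|\le\pi/(4n+8)$.
Also $t(\rho\lambda)\le2t(\lambda)$ for $0\le\rho\le1$, because
$|1-\rho\lambda|\ge|1-\lambda|/2$.
With $K(z,\zeta):=\prod_jt(z_j\bar\zeta_j)$, define
$$
V_\mu(z):=\int K(z,\zeta)\,d\mu(\zeta),\quad
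U_\mu(z):=\int\prod_jk(z_j\bar\zeta_j)\,d\mu(\zeta),\quad
\cE(\mu):=\int V_\mu\,d\mu .
$$
The function $U_\mu$ is holomorphic on $\DD^n$, and $\re U_\mu\ge V_\mu/2$ there.
The energy $\cE(\mu)$ is at least $\mu(\cl)^2$ and is weak* lower semicontinuous.
Its square root is subadditive, since the kernels
$\prod_jt(\rho z_j\bar\zeta_j)$, $\rho<1$, are positive definite.
A set is polar precisely when it is null for all measures of finite energy.

\begin{lem}\label{L:trace}
If $f\in\cD_n$ and $\cE(\mu)<\infty$, then $f^*$ exists $\mu$-a.e., and
$$
\int\sup_{r<1}|f(r\zeta)|\,d\mu(\zeta)\lesssim\|f\|\,\cE(\mu)^{1/2}.
$$
In particular, if $f$ is cyclic, then $Z(f)$ is polar.
\end{lem}

\begin{proof}
The function $\prod_jk(z_j\bar\zeta_j)$ is the reproducing kernel for an equivalent
norm on $\cD_n$. Let $r(\zeta)\in[0,1)$ be a simple function and let $|u|=1$.
The squared norm of the functional
$f\mapsto\int u(\zeta)f(r(\zeta)\zeta)\,d\mu(\zeta)$ is then
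$$
\lesssim\iint K\bigl(r(z)z,r(\zeta)\zeta\bigr)\,d\mu(z)\,d\mu(\zeta)\lesssim\cE(\mu).
$$
This gives the inequality, and the existence of $f^*$ follows because polynomials
are dense. Finally, if $p_if\to1$ in $\cD_n$, then $p_if^*\to1$ in $L^1(\mu)$,
so $\mu(Z(f))=0$.
\end{proof}

\begin{lem}\label{L:faces}
If $f\in\cD_n$ has no zeros in $\DD^n$ and $Z(f)$ is polar, then
$\{\zeta\in\cl:f^*(\zeta)=0\}$ is polar.
\end{lem}

\begin{proof}
Otherwise there is a measure $\mu\ne0$ of finite energy, carried by a face
$\TT^S\times\DD^{S^c}$ with $\emptyset\ne S\ne[n]$, such that $f^*=0$ $\mu$-a.e.
Let $\nu$ be its projection on $\TT^S$. Then $\nu\times m$ is a measure of finite
energy on $\TT^n$. By Lemma~\ref{L:trace}, for $\nu$-a.e.\ $\xi$, the zero-free
functions $w\mapsto f(r\xi,rw)$ converge in $H^1(\DD^{S^c})$ as $r\to1$.
For $\nu$-a.e.\ $\xi$ the limit has a zero, so it vanishes identically by Hurwitz's
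theorem. Thus $\nu\times m$ is carried by $Z(f)$, a contradiction.
\end{proof}

\begin{lem}\label{L:obstacle}
Let $u:\DD^n\to[0,\infty)$ satisfy $\int u\,d\nu\le c\,\cE(\nu)^{1/2}$ for all
finitely supported measures $\nu$ on $\DD^n$. Then there is a measure $\mu$ with
$\cE(\mu)\le c^2$ and $V_\mu\ge u$ on $\DD^n$.
\end{lem}

\begin{proof}
Given a finite set $X\subset\DD^n$, minimize $\cE(\nu)-2\int u\,d\nu$ over the
measures on $X$. A minimizer satisfies $V_\nu\ge u$ on $X$ and
$\cE(\nu)=\int u\,d\nu$, whence $\cE(\nu)\le c^2$.
The set $\{\mu:\cE(\mu)\le c^2\}$ is weak* compact, and $\mu\mapsto V_\mu(z)$ is weak*
continuous for $z\in\DD^n$. Now use the finite intersection property.
\end{proof}

\begin{lem}\label{L:level}
Let $f$ be as in Lemma~\ref{L:faces} and let $\epsilon>0$. There exist $\eta>0$ and
a measure $\mu$ such that $\cE(\mu)\le\epsilon^2$ and $V_\mu\ge2$ on
$\{z\in\DD^n:|f(z)|\le\eta\}$.
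\end{lem}

\begin{proof}
If not, Lemma~\ref{L:obstacle} provides probability measures $\nu_i$ on
$\{|f|\le1/i\}$ with $\cE(\nu_i)\le4/\epsilon^2$. A weak* limit point $\nu$ is a
probability measure with the same energy bound. For each polynomial $p$,
Lemma~\ref{L:trace} gives
$\int|p|\,d\nu\le\limsup\int|p-f|\,d\nu_i\lesssim\|f-p\|/\epsilon$.
Letting $p\to f$, we obtain $f^*=0$ $\nu$-a.e., contrary to Lemma~\ref{L:faces}.
\end{proof}

We also need boundary values of non-holomorphic functions. Let $\cH$ be the space of
$\phi\in L^2(\TT^n)$ such that
$$
\|\phi\|^2:=\sum_{l\in\mathbb Z^n}(1+|l_1|)\cdots(1+|l_n|)|\widehat\phi(l)|^2<\infty .
$$
We identify $\phi$ with its Poisson integral, which is harmonic in each variable.
Let $P_S$ be the projection onto the frequencies with $l_j<0$ for $j\in S$ and
$l_j\ge0$ for $j\notin S$. Thus $P_\emptyset\cH=\cD_n$.
For $X\in C^\infty(\DD^n)$, put
$$
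L_SX:=\db_S\,\partial_{S^c}\Bigl(X\prod_{j\notin S}z_j\Bigr),
$$
and let $\cW$ be the class of those $X$ for which every $L_SX$ lies in $L^2(dA)$.

\begin{lem}\label{L:Stokes}
If $X\in\cW$, then the functions $\zeta\mapsto X(r\zeta)$ converge in $\cH$ as
$r\to1$. The limit $X^*$ satisfies $\|P_SX^*\|\lesssim\|L_SX\|_2$ for each $S$.
\end{lem}

\begin{proof}
For a smooth function $X$ on $\overline\DD$ and $l\ge0$, Stokes' theorem gives
$$
\widehat X(l)=\int_\DD\partial(zX)\,\bar z^l\,dA,\qquad
\widehat X(-l-1)=\int_\DD(\db X)\,z^l\,dA .
$$
Applying this in each variable, and then Bessel's inequality, we get the estimate
when $X$ is smooth on $\cl$. In general, let $X_r(z):=X(rz)$. Then
$L_S(X_r)=r^{|S|}(L_SX)_r$, which tends to $L_SX$ in $L^2(dA)$.
\end{proof}

\section{Percolation and the product lemma}\label{S:product}

Let $\cT$ be the tree of half-open dyadic arcs $I\subset\TT$, with root $\TT$.
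Write $|I|:=m(I)$ and $d(I):=1+\log_2(1/|I|)$, and let $I\wedge J$ be the smallest
dyadic arc containing $I$ and $J$. The boxes
$W_I:=\{r\zeta:\zeta\in I,\ |I|/2<1-r\le|I|\}$ partition $\DD$.
For $x\in\cT^n$, put $W_x:=\prod_jW_{x_j}$, and write $y\supset x$ if
$y_j\supset x_j$ for all $j$.

Let $\ell^2_+$ be the set of non-negative square-summable functions on $\cT^n$.
For $q\in\ell^2_+$ and $S\subset[n]$, define
$$
\tilde q_S(x):=\sum_{\substack{y\supset x\\ y_j=x_j\ (j\in S)}}q(y),
\qquad
q_S(z):=\frac{\tilde q_S(x)}{\prod_{j\in S}|x_j|}\quad(z\in W_x).
$$
The function $q_S$ will serve as a majorant for derivatives in the variables of $S$.
We call $q$ \emph{rooted} if $q(\TT,\dots,\TT)>0$.
The following product lemma controls the terms produced by the Leibniz and chain rules.

\begin{lem}\label{L:product}
To each $q\in\ell^2_+$ one can assign a function $q^\sharp\ge q_\emptyset$ on $\DD^n$
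so that:
\begin{itemize}
\item[(i)] the map $q\mapsto q^\sharp$ is positively homogeneous and countably subadditive;
\item[(ii)] $q^\sharp\le V_\nu$ for some measure $\nu$ with $\cE(\nu)\lesssim\|q\|^2$;
\item[(iii)] if $S_0,\dots,S_p$ are disjoint sets with union $[n]$, if $h\in\ell^2_+$,
and if $q^1,\dots,q^p\in\ell^2_+$ are rooted, then
$$
\Bigl\|h_{S_0}\prod_{i=1}^p\frac{q^i_{S_i}}{(q^i)^\sharp}\Bigr\|_2\lesssim\|h\|.
$$
\end{itemize}
\end{lem}

For the proof, retain each arc $I\ne\TT$ independently with probability $1-1/d(I)$,
and always retain the root. Let $R$ be the set of arcs $I$ such that every dyadic
arc containing $I$ is retained. Then $\PP(I\in R)=1/d(I)$.
The variables $e(I):=d(I)1_{\{I\in R\}}$ satisfy
$$
\EE\,e(I)=1,\qquad\EE\,e(I)e(J)=d(I\wedge J).
$$
Consequently $e(I)=\sum_{J\supset I}\Delta e(J)$, where the increments $\Delta e(J)$
are orthonormal. The next estimate rests on Lyons's bound for hitting probabilities
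\cite{Ly}, whose proof we include.

\begin{lem}\label{L:maximal}
If $q:\cT\to[0,\infty)$, then
$\EE\sup_{I\in R}\bigl(\sum_{J\supset I}q(J)\bigr)^2\lesssim\sum_Jq(J)^2$.
\end{lem}

\begin{proof}
Suppose first that $p\ge0$ and that $\sum_{J\supset I}p(J)\ge1$ for all $I$ in a set
$A\subset\cT$. We claim that $\PP(R\cap A\ne\emptyset)\le2\|p\|^2$.
We may assume that $A$ is a finite family of disjoint arcs, ordered from left to right.
Let $F_I$ be the event that $I$ is the first member of $A$ lying in $R$, and put
$\nu(I):=\PP(F_I)$. If $I\le J$ in $A$, the arcs strictly below $I\wedge J$ on the
path to $J$ play no part in $F_I$. Hence $\EE(e(J)\mid F_I)=d(I\wedge J)$, and so
$\sum_{I\le J}\nu(I)d(I\wedge J)\le\EE\,e(J)=1$. By the Cauchy--Schwarz inequality,
$$
\nu(A)\le\sum_I\nu(I)\sum_{J\supset I}p(J)
\le\|p\|\Bigl(\sum_{I,J}\nu(I)\nu(J)d(I\wedge J)\Bigr)^{1/2}
\le\|p\|\bigl(2\nu(A)\bigr)^{1/2}.
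$$
This proves the claim.

Now let $u(I):=\sum_{J\supset I}q(J)$. For $i\in\mathbb Z$, let $p_i\ge0$ be the
sequence of increments of $2^{-i}\min\{(u-2^i)^+,2^i\}$. The claim gives
$\PP(\sup_Ru>2^{i+1})\le2\|p_i\|^2$. Since $\sum_i2^ip_i=q$, we have
$\sum_i4^i\|p_i\|^2\le\|q\|^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:product}]
Take independent copies $(R_j,e_j)$ of $(R,e)$, $j=1,\dots,n$, and now write
$e(x):=\prod_je_j(x_j)$. Define a random norm by
$$
\|q\|_R^2:=\sum_{S\subset[n]}\ \sum_{(x_j)_{j\in S}}\ \prod_{j\in S}e_j(x_j)
\sup_{x_j\in R_j\ (j\notin S)}\tilde q_S(x)^2 .
$$
We apply Lemma~\ref{L:maximal} successively in the variables $j\notin S$, bounding a
supremum of sums by the sum of the suprema. This yields
$\EE\|q\|_R^2\lesssim\|q\|^2$. Set
$$
q^\sharp(z):=\EE\bigl(e(x)\|q\|_R\bigr)\qquad(z\in W_x).
$$
When $e(x)\ne0$ we have $\|q\|_R\ge\tilde q_\emptyset(x)$, so
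$q^\sharp\ge q_\emptyset$. Property (i) is clear.

For (ii), note that $q^\sharp=\sum_{y\supset x}c(y)$ on $W_x$, where
$c(y):=\EE(\|q\|_R\prod_j\Delta e_j(y_j))$.
Bessel's inequality gives $\|c\|\lesssim\|q\|$.
If $z\in W_I$ and $z'\in W_J$, then $|1-z\bar z'|\lesssim|I\wedge J|$, and so
$d(I\wedge J)\lesssim t(z\bar z')$. Hence, for finitely supported $\nu$ on $\DD^n$,
$$
\int q^\sharp\,d\nu=\sum_yc(y)\,\nu\Bigl(\bigcup_{x\subset y}W_x\Bigr)
\lesssim\|q\|\,\cE(\nu)^{1/2}.
$$
Lemma~\ref{L:obstacle} now gives (ii).

For (iii), put $q^0:=h$. Bounding each factor by its supremum over the variables
outside $S_i$, we find that
$$
\sum_xe(x)\prod_{i=0}^p\tilde q^{\,i}_{S_i}(x)^2\le\prod_{i=0}^p\|q^i\|_R^2 .
$$
The function $(s_1\cdots s_p)^{-2}$ is convex for $s_i>0$. Jensen's inequality for the
probability measure $e(x)\,d\PP$ therefore shows that
$$
\prod_{i=1}^p\bigl((q^i)^\sharp\bigr)^{-2}\le
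\EE\Bigl(e(x)\prod_{i=1}^p\|q^i\|_R^{-2}\Bigr)\qquad\text{on }W_x .
$$
Since $W_x$ has volume comparable to $\prod_j|x_j|^2$, the square of the norm in (iii)
is $\lesssim\EE\|h\|_R^2\lesssim\|h\|^2$.
\end{proof}

We next connect the functions $q_S$ with derivatives. For a measure $\mu$, put
$$
\mu_S(z):=\int\prod_{j\in S}\frac1{|1-z_j\bar\zeta_j|}
\prod_{j\notin S}t(z_j\bar\zeta_j)\,d\mu(\zeta).
$$
Thus $\mu_\emptyset=V_\mu$ and $|\partial_SU_\mu|\lesssim\mu_S$, and
$\mu_T\lesssim\mu_S$ when $T\subset S$. Fix points $z_I\in W_I$, and define
$q^\mu(x):=\mu_{[n]}(z_{x_1},\dots,z_{x_n})\prod_j|x_j|$.

\begin{lem}\label{L:majorant}
\begin{itemize}
\item[(i)] We have $\|q^\mu\|^2\asymp\|\mu_{[n]}\|_2^2\lesssim\cE(\mu)$, and
$\mu_T\lesssim q^\mu_S$ whenever $T\subset S$.
\item[(ii)] For each $\phi\in\cH$ there exists $q^\phi\in\ell^2_+$ such that
$\|q^\phi\|\lesssim\|\phi\|$, and $|\nabla_T\phi|\lesssim q^\phi_S$ whenever $T\subset S$.
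\end{itemize}
\end{lem}

\begin{proof}
(i) The quantity $|1-z\bar\zeta|$ varies by a bounded factor as $z$ ranges over $W_I$.
The first assertion follows from this and the standard estimate
$$
\int_\DD\frac{dA(z)}{|1-z\bar\zeta|\,|1-z\bar\zeta'|}\lesssim t(\zeta\bar\zeta').
$$
Integrating $k'$ along a radius gives
$t(z\bar\zeta)\lesssim\sum_{J\supset I}|J|/|1-z_J\bar\zeta|$ for $z\in W_I$,
and this yields the second.

(ii) Let $q^\phi(x):=\prod_j|x_j|\sum\sup_{W_x}|\nabla_T\phi|$, the sum being over all
$T$ and all choices of $\nabla_T$. Each $\nabla_T\phi$ is harmonic in each variable, and
$\|\nabla_T\phi\|_2\lesssim\|\phi\|$. The mean value inequality on slightly enlarged
boxes gives $\|q^\phi\|\lesssim\|\phi\|$. For a smooth function $u$ of one variable,
radial integration gives
$$
|u(z)|\lesssim\sum_{J\supset I}|J|\sup_{W_J}\bigl(|u|+|\partial u|+|\db u|\bigr)
\qquad(z\in W_I).
$$
Apply this to $\nabla_T\phi$ in each of the variables $j\notin S$.
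\end{proof}

The iteration of Rubio de Francia \cite{RF} now produces potentials that control
their own derivatives.

\begin{lem}\label{L:regular}
Let $q\in\ell^2_+$ and let $\mu_0$ have finite energy. There is a measure
$\mu\ge\mu_0$ such that $\cE(\mu)\lesssim\|q\|^2+\cE(\mu_0)$ and
$(q+q^\mu)^\sharp\lesssim V_\mu$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:product}(ii), there exists $\nu_0\ge\mu_0$ with $q^\sharp\le V_{\nu_0}$ and
$\cE(\nu_0)\lesssim\|q\|^2+\cE(\mu_0)$. Using also Lemma~\ref{L:majorant}(i), choose
$\nu_{i+1}$ recursively so that $(q^{\nu_i})^\sharp\le V_{\nu_{i+1}}$ and
$\cE(\nu_{i+1})\le B^2\cE(\nu_i)$, where $B$ depends only on $n$.
Let $\mu:=\sum_{i\ge0}(2B)^{-i}\nu_i$. Then $\cE(\mu)\le4\cE(\nu_0)$ and
$(q^\mu)^\sharp\le2BV_\mu$.
\end{proof}

Given a finite family $\cQ$ of rooted elements of $\ell^2_+$, define
$\Phi_\emptyset:=1$ and
$$
\Phi_S:=\sum_{\pi}\ \prod_{B\in\pi}\ \sum_{q\in\cQ}\frac{q_B}{q^\sharp},
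$$
where $\pi$ runs through the partitions of $S$ into non-empty sets.
If $S$ and $T$ are disjoint, then $\Phi_S\Phi_T\le\Phi_{S\cup T}$.
By the product lemma,
\begin{equation}\label{E:Phi}
\|h_{S^c}\Phi_S\|_2\lesssim\|h\|\qquad(h\in\ell^2_+),
\end{equation}
with a constant depending only on $n$ and the cardinality of $\cQ$.
Taking $h=q^\phi$ with $\phi=1$, we see in particular that $\Phi_S\in L^2(dA)$.

Call a holomorphic function $u$ \emph{tame} if, for some $\cQ$ and some constant $C$,
we have $|\partial_Su|\le C\Phi_S$ for all $S\subset[n]$.
Tame functions are bounded, and products of tame functions are tame.

\begin{lem}\label{L:tame}
Let $u$ be tame.
\begin{itemize}
\item[(i)] Multiplication by $u^*$ is bounded on $\cH$, and hence on $\cD_n$.
\item[(ii)] If $f\in\cD_n$, then $uf\in[f]\cap[u]$.
\item[(iii)] If $u$ and $f$ are cyclic, then so is $uf$.
\end{itemize}
\end{lem}

\begin{proof}
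For $\phi\in\cH$, the function $|L_S(u\phi)|$ is bounded by a sum of terms
$|\partial_Bu|\,|\nabla_T\phi|$ with $T\subset B^c$. Each is at most a constant times
$\Phi_Bq^\phi_{B^c}$. Thus (i) follows from \eqref{E:Phi} and Lemma~\ref{L:Stokes}.
Approximating $f$ by polynomials gives $uf\in[u]$.
The Fej\'er means $u_i$ of $u$ are averages of its rotations, so their multiplier norms
are bounded. Therefore $u_if\to uf$ weakly, and $uf\in[f]$.
Finally, if $p_if\to1$, then $p_iuf\to u$, which proves (iii).
\end{proof}

\begin{thm}\label{T:quotient}
Given $f_1,\dots,f_p\in\cD_n$, there exists $U\in\cD_n$ with $|U|\ge1$ such that
$1/U$ is tame and cyclic, and each $f_i/U$ is tame.
\end{thm}

\begin{proof}
Apply Lemma~\ref{L:regular} with $q:=\sum_iq^{f_i}$ and with $\mu_0$ the unit mass at
the origin. Put $U:=2U_\mu$ and $Q:=q+q^\mu$. Then $|U|\ge V_\mu\ge1$ and
$Q^\sharp\lesssim|U|$. Also $U\in\cD_n$, since $|\partial_SU|\lesssim\mu_{[n]}\in L^2(dA)$
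for all $S$. By Lemma~\ref{L:majorant},
$$
\Bigl|\frac{\partial_BU}{U}\Bigr|+\Bigl|\frac{\partial_Bf_i}{U}\Bigr|
\lesssim\frac{Q_B}{Q^\sharp}\qquad(B\subset[n]),
$$
and the right-hand side is at most $1$ when $B=\emptyset$.
The quotient rule shows that $1/U$ and $f_i/U$ are tame, with $\cQ=\{Q\}$.
Lastly, $1=U\cdot(1/U)\in[1/U]$ by Lemma~\ref{L:tame}(ii).
\end{proof}

\section{Flat cutoff functions}\label{S:flat}

For a measure $\mu$ and a non-empty set $S\subset[n]$, put
$$
M_S:=1_{\{V_\mu\le1\}}\sum_\pi\prod_{B\in\pi}\mu_B ,
$$
where $\pi$ again runs through the partitions of $S$.
The following construction is the heart of the paper.

\begin{thm}\label{T:flat}
There are constants $\beta,c_0>0$, depending only on $n$, such that to each measure
$\mu$ one can associate $\chi\in C^\infty(\DD^n)$ with these properties:
\begin{itemize}
\item[(i)] $|\chi|\lesssim1$, and $\chi=0$ on $\{V_\mu\ge1\}$;
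\item[(ii)] for each $z\in\DD^n$, we have $\chi(z)\to c_0$ as $\mu(\cl)\to0$;
\item[(iii)] $|\nabla_S\chi|\lesssim M_S$ for $S\ne\emptyset$;
\item[(iv)] if $\nabla_S$ contains the factor $\db_j$, then
$$
|\nabla_S\chi(z)|\lesssim\exp\bigl(-(1-|z_j|)^{-\beta}\bigr)M_S(z).
$$
\end{itemize}
\end{thm}

A smooth function of $V_\mu$ would satisfy (i)--(iii) but not (iv), while a holomorphic
function of $U_\mu$ cannot vanish on an open set.
We use instead a sequence of intermediate potentials, indexed by a parameter $\tau$.
Each is holomorphic near the boundary and has argument $O(1/\tau)$, so it can be fed into
a holomorphic function that drops very steeply from $1$ to $0$.
The cutoff is the product of the resulting factors. The thresholds are staggered,
so that a factor is in transition only where the preceding one is already tiny.

Throughout, $\tau\ge\tau_0$, where $\tau_0$ is a large constant depending on $n$.
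We write $a(s):=s/(1+s)^2$.

\begin{lem}\label{L:kernel}
There are functions $k_\tau(z,\zeta)$ on $\DD\times\overline\DD$, smooth in $z$, such that:
\begin{itemize}
\item[(i)] $|k_\tau/t-1|\lesssim a(t/\tau)/\tau$, where $t=t(z\bar\zeta)$;
\item[(ii)] $|\partial_zk_\tau|+|\db_zk_\tau|\lesssim e^\tau/|1-z\bar\zeta|$;
\item[(iii)] $\db_zk_\tau=0$ when $1-|z|<e^{-2\tau}$.
\end{itemize}
On compact subsets of $\DD$, each $z$-derivative of $k_\tau$ is bounded uniformly in
$\tau$ and $\zeta$.
\end{lem}

\begin{proof}
Fix a smooth function $\theta:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$
on $[2,\infty)$. Put $\rho:=1-e^{-\tau}$ and
\begin{align*}
\sigma(z)&:=\bar z+\theta\bigl(e^{2\tau}(1-|z|)\bigr)(1/z-\bar z),\\
k_\tau(z,\zeta)&:=k(z\bar\zeta)-\tfrac12k(\rho z\bar\zeta)+\tfrac12k(\rho\sigma(z)\zeta).
\end{align*}
We have $|\sigma-\bar z|\lesssim e^{-2\tau}$, so $|\rho\sigma|\le1-e^{-\tau}/2$.
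The first derivatives of $\sigma$ are bounded, and $\sigma=1/z$ when $1-|z|<e^{-2\tau}$.
On a given compact set, $\sigma=\bar z$ for all large $\tau$.
This proves everything except (i). For that, observe that
$$
k_\tau-t=i\bigl(\im k(z\bar\zeta)-\im k(\rho z\bar\zeta)\bigr)+O(e^{-\tau})
=O\Bigl(\min\Bigl\{1,\frac{e^{-\tau}}{|1-z\bar\zeta|}\Bigr\}\Bigr).
$$
The minimum is at most $\min\{1,e^{t-\tau}\}$. Considering separately the cases
$t\ge\tau/2$ and $1\le t<\tau/2$, we see that this is
$\lesssim t^2/(t+\tau)^2=t\,a(t/\tau)/\tau$.
\end{proof}

For $s_1,\dots,s_n$ in the right half-plane, let
$$
A_\tau(s):=\prod_js_j\Bigl(1+\frac{s_j}{\tau+s_j}\Bigr),\qquad
B_\tau(s):=\Bigl(\prod_js_j\Bigr)\sum_ja(s_j/\tau).
$$
Write $\mathbf t:=(t(z_j\bar\zeta_j))_j$ and $\mathbf k_\tau:=(k_\tau(z_j,\zeta_j))_j$.
Define functions of $z\in\DD^n$ by
$$
u_\tau:=\int A_\tau(\mathbf t)\,d\mu(\zeta)-1+\frac1\tau,\qquad
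b_\tau:=\int B_\tau(\mathbf t)\,d\mu(\zeta)+\frac1\tau,\qquad
y_\tau:=\frac{u_\tau}{b_\tau}.
$$
Let $Y_\tau$ be the same quotient with $\mathbf k_\tau$ in place of $\mathbf t$.

\begin{lem}\label{L:Y}
There are constants $C,C_1$, depending only on $n$, such that:
\begin{itemize}
\item[(i)] $|Y_\tau-y_\tau|\le C_1(1+|y_\tau|)/\tau$;
\item[(ii)] if $y_\tau(z)<1/6$, then $y_{2\tau}(z)<-1/6$;
\item[(iii)] if $V_\mu(z)\ge1$, then $y_\tau(z)\ge1/6$ for all $\tau$;
\item[(iv)] $|\nabla_SY_\tau|\lesssim e^{C\tau}M_S$ on $\{V_\mu\le1\}$, for $S\ne\emptyset$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Each of the functions $\varphi(s)=s$, $1+s/(\tau+s)$ and $a(s/\tau)$ has
$s\varphi'/\varphi$ bounded in the right half-plane, uniformly in $\tau$.
So Lemma~\ref{L:kernel}(i) gives
$$
A_\tau(\mathbf k_\tau)=A_\tau(\mathbf t)+O\bigl(B_\tau(\mathbf t)/\tau\bigr),\qquad
B_\tau(\mathbf k_\tau)=B_\tau(\mathbf t)\bigl(1+O(1/\tau)\bigr).
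$$
Hence the numerator of $Y_\tau$ is $u_\tau+O(b_\tau/\tau)$, and its denominator is
$b_\tau(1+O(1/\tau))$.

(ii) Direct differentiation gives
$-\tau\,\partial A_\tau(\mathbf t)/\partial\tau\ge B_\tau(\mathbf t)$, and so
$-\tau\,\partial u_\tau/\partial\tau\ge b_\tau$.
Also $b_{\tau'}\ge b_\tau/2$ whenever $1/2\le\tau'/\tau\le2$. Integrating, we obtain
$$
u_\tau-u_{2\tau}\ge\frac{\log2}{2}\max\{b_\tau,b_{2\tau}\}\ge\frac{b_\tau+b_{2\tau}}6 ,
$$
which implies (ii).

(iii) Since $A_\tau(\mathbf t)\ge K(z,\zeta)$, we have $y_{2\tau}>0$ when $V_\mu\ge1$.
Now apply (ii).

(iv) If we differentiate $A_\tau$ or $B_\tau$ once in each of the variables $s_j$, $j\in B$,
the result is $O(\prod_{j\notin B}|s_j|)$. By Lemma~\ref{L:kernel}, applying $\nabla_B$,
$B\ne\emptyset$, to the numerator or denominator of $Y_\tau$ therefore gives
$O(e^{n\tau}\mu_B)$. On $\{V_\mu\le1\}$ the numerator is $O(1)$, and the denominator has
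modulus $\gtrsim1/\tau$. The quotient rule completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:flat}]
On the strip $|\im v|\le1$, define
$$
\Theta(v):=c\int_v^{+\infty}e^{-\cosh s}\,ds ,
$$
with $c$ chosen so that $\Theta(-\infty)=1$.
In this strip $\re\cosh s\ge e^{|\re s|}/4$. Hence $\Theta(v)$ for $\re v\ge0$, and
$1-\Theta(v)$ for $\re v\le0$, are $O(\exp(-e^{|\re v|}/4))$.

Let $y$ be real. If $\tau_0$ is large enough, then on the disk
$|Y-y|\le2C_1(1+|y|)/\tau$ the principal branch of $\arsinh$ is holomorphic, with
derivative $O(1/(1+|y|))$. So there is a constant $\kappa>0$, depending only on $n$, such that
$\kappa\tau|\arsinh Y-\arsinh y|\le1$ on this disk. Set
$$
\Psi_\tau(Y):=\Theta(\kappa\tau\arsinh Y),\qquad
\psi_\tau:=\Psi_\tau(Y_\tau),\qquad
\epsilon_\tau:=\exp\bigl(-e^{\kappa\tau/10}\bigr).
$$
Note that $\arsinh(1/6)>1/10$. Lemma~\ref{L:Y}(i) and Cauchy's estimates give the
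following bounds at each point of $\DD^n$.
\begin{itemize}
\item[(a)] $|\Psi_\tau^{(p)}(Y_\tau)|\lesssim\tau^p$ for each $p\ge0$, with a constant that
may depend on $p$.
\item[(b)] If $y_\tau\ge1/6$, then (a) holds with an extra factor $\epsilon_\tau$ on the right.
\item[(c)] If $y_\tau\le-1/6$, then (a) holds for $\Psi_\tau-1$, with the same extra factor.
\end{itemize}

From now on, let $\tau$ run through $\tau_0,2\tau_0,4\tau_0,\dots$, and define
$$
\chi:=\prod_\tau\psi_\tau=1+\sum_\tau\chi_\tau,\qquad\text{where}\quad
\chi_\tau:=(\psi_\tau-1)\prod_{\tau'<\tau}\psi_{\tau'} .
$$
By Lemma~\ref{L:Y}(ii), at each point there is at most one $\tau$ with $|y_\tau|<1/6$.
For all the others, $|\psi_\tau|\le1+O(\epsilon_\tau)$.
Thus all finite products of distinct factors $\psi_\tau$ are uniformly bounded.

If $\tau>\tau_0$, the same lemma shows that either $y_{\tau/2}\ge1/6$ or $y_\tau<-1/6$.
So at each point either (b) applies to the factor $\psi_{\tau/2}$ of $\chi_\tau$,
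or (c) applies to the factor $\psi_\tau-1$. Using the chain rule, Lemma~\ref{L:Y}(iv) and
the Leibniz rule, and noting that $\chi_\tau$ has $O(\log\tau)$ factors, we conclude that
\begin{equation}\label{E:chitau}
|\chi_\tau|\lesssim\epsilon_{\tau/2}\quad\text{on }\DD^n,\qquad
|\nabla_S\chi_\tau|\lesssim e^{C'\tau}\epsilon_{\tau/2}M_S\quad\text{on }\{V_\mu\le1\}.
\end{equation}
These bounds hold also for $\tau=\tau_0$, after adjusting the constants.
On a compact subset of $\DD^n$, each derivative of $Y_\tau$ grows at most like a power of
$\tau$. The same reasoning therefore shows that $\sum_\tau\chi_\tau$ converges locally
uniformly with all its derivatives. Hence $\chi$ is smooth and bounded.

If $V_\mu(z)\ge1$, then $\psi_\tau(z)=O(\epsilon_\tau)$ for all $\tau$, by
Lemma~\ref{L:Y}(iii), and so $\chi(z)=0$. This proves (i).
It follows that the derivatives of $\chi$ vanish on the open set $\{V_\mu>1\}$,
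so summing \eqref{E:chitau} gives (iii).

As $\mu(\cl)\to0$, we have $Y_\tau(z)\to1-\tau$ for each fixed $z$ and $\tau$.
By \eqref{E:chitau} and dominated convergence,
$\chi(z)\to c_0:=\prod_\tau\Psi_\tau(1-\tau)$.
The factors are positive and equal to $1-O(\epsilon_\tau)$, so $c_0>0$. This proves (ii).

Finally, by Lemma~\ref{L:kernel}(iii), the function $\chi_\tau$ is holomorphic in $z_j$ on
the set $1-|z_j|<e^{-2\tau}$. So, if $\nabla_S$ contains $\db_j$, only the terms with
$e^{2\tau}\ge1/(1-|z_j|)$ contribute to $\nabla_S\chi(z)$.
Summing \eqref{E:chitau} over these terms gives (iv), with $\beta:=\kappa/80$.
\end{proof}

\section{Completion of the proof of Theorem~\ref{T:main}}\label{S:proof}

Take $\gamma:=\beta/2$. Necessity is contained in Lemma~\ref{L:trace}.
Suppose then that $f$ satisfies \eqref{E:lower} and that $Z(f)$ is polar.
Since $g$ is cyclic, it has no zeros in $\DD^n$, and so neither has $f$.
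In this section the implied constants may depend on $f,g,N,C$, but not on the
parameter $\epsilon$ introduced below.

Apply Theorem~\ref{T:quotient} to $f$ and $g$, and put $F:=f/U$ and $G_0:=g/U$.
Both are tame, with respect to a family $\cQ_0$ say.
By Lemma~\ref{L:tame}, we have $F\in[f]$, and $G_0$ is cyclic.
By Lemma~\ref{L:trace}, $U$ has finite radial limits outside a polar set, so $Z(F)$ is polar.
Since $|U|\ge1$, we still have
\begin{equation}\label{E:lowerF}
|F|\ge|G_0|^N\exp(-C\delta^{-\gamma}).
\end{equation}
The function $G:=G_0^{N(n+1)}$ is tame and cyclic. It suffices to show that $G\in[F]$.

Let $0<\epsilon<1$. By Lemmas~\ref{L:level} and~\ref{L:regular}, there exist $\eta>0$ and a
measure $\mu\ne0$ such that, with $h:=q^\mu$,
$$
\cE(\mu)\lesssim\epsilon^2,\qquad V_\mu\ge2\ \text{ on }\{|F|\le\eta\},\qquad
h^\sharp\lesssim V_\mu .
$$
Note that $h$ is rooted and $\|h\|\lesssim\epsilon$.
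Let $\chi$ be the cutoff given by Theorem~\ref{T:flat}, and form the functions $\Phi_S$
from the family $\cQ_0\cup\{h\}$. We claim that
\begin{equation}\label{E:small}
\|M_S\Phi_T\|_2\lesssim\epsilon\qquad(S\ne\emptyset,\ S\cap T=\emptyset).
\end{equation}
Indeed, on $\{V_\mu\le1\}$ we have $\mu_B\lesssim h_B\lesssim h_B/h^\sharp$.
Apply this to all factors but one in each term of $M_S$. Then $M_S\Phi_T$ is bounded by a sum
of terms $\mu_B\Phi_{T'}$ with $B\cap T'=\emptyset$. By Lemma~\ref{L:majorant}(i), each such
term is $\lesssim h_{[n]\setminus T'}\Phi_{T'}$. Thus \eqref{E:small} follows from \eqref{E:Phi}.

Now consider the holomorphic function $H:=G/F$. Each derivative $\partial_TH$ is a linear
combination of terms of the form
$$
G_0^{N(n+1)-i}F^{-1-l}\times(i\text{ derivatives of }G_0)\times(l\text{ derivatives of }F),
$$
where $i+l\le n$ and the derivatives are taken along the blocks of a partition of $T$.
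As $N(n+1)-i\ge N(1+l)$ and $G_0$ is bounded, \eqref{E:lowerF} yields
\begin{equation}\label{E:H}
|\partial_TH|\lesssim\exp\bigl((n+1)C\delta^{-\gamma}\bigr)\Phi_T .
\end{equation}
On $\{V_\mu\le1\}$ we have $|F|>\eta$, so there $|\partial_TH|$ is also bounded by a multiple
of $\Phi_T$, with a constant depending on $\eta$.
By this last bound, \eqref{E:small} and Theorem~\ref{T:flat}, the function
$$
X:=\chi H
$$
belongs to $\cW$.

The next point is that $X$ is nearly holomorphic, with bounds that do not involve $\eta$.
Let $S\ne\emptyset$ and fix $j\in S$. As $H$ is holomorphic, $|L_SX|$ is bounded by a sum of terms
$|\db_S\partial_{T'}\chi|\,|\partial_TH|$, where $T,T'$ are disjoint subsets of $S^c$.
We have $1-|z_j|\le\delta(z)$ and $\gamma<\beta$. Hence Theorem~\ref{T:flat}(iv) and
\eqref{E:H} show that each such term is $\lesssim M_{S\cup T'}\Phi_T$.
By \eqref{E:small} and Lemma~\ref{L:Stokes},
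\begin{equation}\label{E:neg}
\|P_SX^*\|\lesssim\epsilon\qquad(S\ne\emptyset).
\end{equation}

Similarly, for every $S\subset[n]$, Theorem~\ref{T:flat}(iii) and \eqref{E:small} give
$$
\bigl\|L_S\bigl((\chi-c_0)G\bigr)\bigr\|_2\le\|(\chi-c_0)L_SG\|_2+O(\epsilon).
$$
Since $\mu(\cl)\lesssim\epsilon$, the right-hand side tends to zero with $\epsilon$, by
Theorem~\ref{T:flat}(ii) and dominated convergence.
Therefore $(\chi G)^*\to c_0G^*$ in $\cH$.

Finally, $FX=\chi G$, so on the torus
$$
F^*P_\emptyset X^*=(\chi G)^*-F^*\sum_{S\ne\emptyset}P_SX^* .
$$
By \eqref{E:neg} and Lemma~\ref{L:tame}(i), the right-hand side tends to $c_0G^*$ in $\cH$ as
$\epsilon\to0$. The left-hand side is $F$ times an element of $\cD_n$, so it belongs to $[F]$
by Lemma~\ref{L:tame}(ii). Thus $G\in[F]\subset[f]$, and $f$ is cyclic.\qed

\begin{proof}[Proof of Corollary~\ref{C:Bloch}]
Suppose that $Z(f)$ is polar. Let $f_j$ be the function obtained from $f$ by setting $z_j=0$.
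Integrating \eqref{E:Bloch} along a radius, we find a constant $c$ such that
$$
|f(z)|\ge(1-|z_j|)^c|f_j(z)|\qquad(z\in\DD^n,\ j=1,\dots,n).
$$
If $n=1$, then $f_1$ is a non-zero constant, and Theorem~\ref{T:main} applies.
If $n\ge2$, regard $f_j$ as an element of $\cD_{n-1}$. It satisfies \eqref{E:Bloch}, and its
zero set in $\TT^{n-1}$ is polar by Lemma~\ref{L:faces}. By induction, $f_j$ is cyclic in
$\cD_{n-1}$, and hence in $\cD_n$. Choose $U$ for $f_1,\dots,f_n$ as in
Theorem~\ref{T:quotient}. Then $g:=\prod_j(f_j/U)$ is cyclic by Lemma~\ref{L:tame}, and
$|g|\lesssim|f_j|$ for every $j$. Taking $j$ such that $1-|z_j|=\delta(z)$, we get
$|f|\gtrsim\delta^c|g|$, and Theorem~\ref{T:main} applies once more.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:modulus}]
In (i), condition \eqref{E:lower} holds, and $Z(f)$ is contained in the polar set $Z(g)$.
For (ii), apply Theorem~\ref{T:quotient} to $1/f$. Then $1/(fU)$ is bounded, so $|f|$
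dominates a constant multiple of the cyclic function $1/U$.
\end{proof}

\section{Examples and earlier work}\label{S:earlier}

We begin by justifying the second remark after Theorem~\ref{T:main}.
Let $\varphi(\lambda):=(1-\lambda)^{2n}e^{-1/(1-\lambda)}$, and, as in an example of Rudin
\cite[Theorem~4.4.8]{Ru}, compose it with an average:
$f(z):=\varphi((z_1+\dots+z_n)/n)$.
The derivatives of $f$ up to order $n$ are bounded, so $f\in\cD_n$.
Its zero set $Z(f)$ is a single point, and \eqref{E:lower} holds with $g=1$ and $\gamma=1$.
Arclength on the diagonal of $\TT^n$ has finite energy. If $f$ were cyclic, then, by
Lemma~\ref{L:trace}, $\varphi$ would be cyclic in $H^1(\DD)$.
This is impossible, as $\varphi$ has a singular inner factor.

The second example exhibits an obstruction that arises only in several variables.
It shows that the distance to the torus is the right quantity in \eqref{E:lower}.

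\begin{thm}\label{T:example}
There is a non-cyclic outer function $f\in\cD_2$ such that $Z(f)$ is the polar set
$\{1\}\times\TT$ and, for some constant $c$,
$$
|f(z,w)|\gtrsim(1-|z|)^4(1-|w|)^c\qquad(z,w\in\DD).
$$
\end{thm}

\begin{proof}
Let $E\subset\TT$ be the symmetric Cantor set whose $i$-th stage consists of $2^i$ arcs of length
$\exp(-10\cdot2^{i/2})$, and let $\sigma$ be its natural probability measure.
A disk of radius $r\le4$ centered on $E$ has $\sigma$-measure comparable to $\log^{-2}(10/r)$.
In particular, $\sigma$ has finite energy. With $k$ as defined for $n=2$, put
$$
\Lambda(w):=\int k(w\bar\omega)^3\,d\sigma(\omega),\qquad v:=1/\Lambda .
$$
Then $|\arg\Lambda|\le\pi/4$ and $\Lambda\in H^2$. The estimate for $\sigma$ gives
$$
|\Lambda(w)|\asymp\int t(w\bar\omega)^3\,d\sigma(\omega)\asymp\log\frac{10}{\dist(w,E)} .
$$
Thus $v$ is bounded and tends to zero on $E$. Also $|k(w\bar\omega)|\lesssim|\Lambda(w)|$ for
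$\omega\in E$, so $|v'(w)|\lesssim\int|1-w\bar\omega|^{-1}d\sigma(\omega)$.
By Lemma~\ref{L:majorant}(i), $v'\in L^2(dA)$. Define
$$
f(z,w):=(1-z)^4\exp\Bigl(-\frac1{1-z+v(w)}\Bigr).
$$
The denominator has positive real part, and its modulus is comparable to $|1-z|+|v(w)|$.
Hence $f$ and $\partial_zf$ are bounded, while $\partial_wf$ and $\partial_z\partial_wf$ are
$O(|v'(w)|)$. So $f\in\cD_2$, and $Z(f)=\{1\}\times\TT$.
The exponent is $O(|\Lambda(w)|)$. This gives the lower bound, and shows that
$\log f\in H^2(\DD^2)$, so that $f$ is outer.

For $\omega\in E$ and $\zeta\in\TT\setminus\{1\}$, we have $f^*(\zeta,\omega)=\varphi(\zeta)$,
where $\varphi$ is the function above with $n=2$. Suppose that $p_if\to1$ in $\cD_2$.
Lemma~\ref{L:trace}, applied to $m\times\sigma$, yields points $\omega_i\in E$ such that
$p_i(\cdot,\omega_i)\varphi\to1$ in $H^1(\DD)$. This is again impossible.
\end{proof}

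We now turn to the literature, starting with one variable.
For $f\in\cD_1$, let $E:=\{\zeta\in\TT:\liminf_{z\to\zeta}|f(z)|=0\}$, and let $E_s$ be the
$s$-neighborhood of $E$ in $\TT$. An outer function $f$ is cyclic if $E$ is countable, by
work of Hedenmalm and Shields \cite{HS} and of Richter and Sundberg \cite{RS3}.
El-Fallah, Kellay and Ransford \cite{EKR} reached the same conclusion when
$|E_s|=O(s^\alpha)$ for some $\alpha>0$ and $\int_0ds/|E_s|=\infty$.
Their integral condition is stronger than capacity zero, and Theorem~\ref{T:main}
allows it to be replaced by capacity zero.

\begin{cor}\label{C:disk}
Let $f\in\cD_1$ be outer. If $E$ is polar and $|E_s|=O(s^\alpha)$ for some $\alpha>0$,
then $f$ is cyclic.
\end{cor}

\begin{proof}
If $E$ is empty, then $1/f$ is bounded and Theorem~\ref{T:main} applies directly.
Otherwise, let $g$ be the outer function whose boundary modulus is the arclength distance to $E$.
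Under the hypothesis on $|E_s|$, it is shown in \cite[Theorem~3.1 and Corollary~4.2]{EKR}
that $g\in\cD_1$ and $g\in[f]$. For $0<p<\alpha$ we have $1/g\in H^p$, and so
$|g(z)|\gtrsim(1-|z|)^{1/p}$. Since $Z(g)\subset E$, Theorem~\ref{T:main} shows that $g$ is cyclic.
\end{proof}

Some quantitative hypothesis is needed here. Following \cite{CFG}, Malman \cite{Ma} constructed
a polar Carleson set on which no H\"older continuous cyclic function can vanish.
For $n=1$, part~(i) of Corollary~\ref{C:modulus} is due to Richter and Sundberg \cite{RS1},
and part~(ii) to Brown \cite{Br}. Sufficient conditions for cyclicity in terms of iterated
logarithms of $f$ were obtained in \cite{APRSS,AR}.

On the bidisk, the necessity of the capacity condition was proved by B\'en\'eteau, Condori, Liaw,
Seco and Sola \cite{BCLSS}, who also treated functions such as $g(z_1)h(z_2)$ and
$g(z_1^Mz_2^N)$. Cyclic polynomials in Dirichlet-type spaces of the bidisk were characterized in
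\cite{BKKLSS,KKRS}, and Sampat \cite{Sa} has recently done this on all products of balls.
Abakumov and Nikolski \cite{AN} study classes of functions with special Fourier spectrum.
These papers allow whole scales of weights, whereas we consider only $\cD_n$.
To our knowledge, however, Theorem~\ref{T:main} is the first result for $n\ge2$ in which
capacity zero is shown to suffice for functions having neither algebraic structure nor
boundary smoothness.

Several of our tools have precedents. The potential theory of $\cD_n$ was developed on
products of trees in \cite{AMPS} for $n=2$, and the corresponding Carleson embedding theorem in all
dimensions is in \cite{PP}. The link between multiparameter capacities and hitting probabilities
is due to Fitzsimmons and Salisbury \cite{FS}, and that between trees and percolation to
Lyons \cite{Ly}. Theorem~\ref{T:quotient} is an analogue of the Smirnov property of complete Pick
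spaces \cite{AHMR}, although the kernel of $\cD_n$ is not a complete Pick kernel for $n\ge2$.
The use of functions whose $\db$-derivative decays rapidly at the boundary follows
Dyn'kin \cite{Dy}.

Our proof gives only a small value of $\gamma$. We do not know whether Theorem~\ref{T:main}
holds on the polydisk for every $\gamma<1$.

\begin{thebibliography}{99}

\bibitem{AN}
E. Abakumov, N. Nikolski,
`Cyclic functions in polydiscs and balls via free polynomials and Fourier spectral smoothness',
arXiv:2612.00397.

\bibitem{AHMR}
A. Aleman, M. Hartz, J. E. McCarthy, S. Richter,
`The Smirnov class for spaces with the complete Pick property',
{\em J. London Math. Soc.} {\bf 96} (2017), 228--242.

\bibitem{APRSS}
A. Aleman, K.-M. Perfekt, S. Richter, C. Sundberg, J. Sunkes,
`Cyclicity and iterated logarithms in the Drury--Arveson space', arXiv:2301.10091.

\bibitem{AR}
A. Aleman, S. Richter,
`Cyclicity and iterated logarithms in the Dirichlet space', arXiv:2409.20298.

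\bibitem{AMPS}
N. Arcozzi, P. Mozolyako, K.-M. Perfekt, G. Sarfatti,
`Bi-parameter potential theory and Carleson measures for the Dirichlet space on the bidisc',
{\em Discrete Anal.} 2023:22, 58 pp.

\bibitem{BCLSS}
C. B\'en\'eteau, A. Condori, C. Liaw, D. Seco, A. Sola,
`Cyclicity in Dirichlet-type spaces and extremal polynomials II: functions on the bidisk',
{\em Pacific J. Math.} {\bf 276} (2015), 35--58.

\bibitem{BKKLSS}
C. B\'en\'eteau, G. Knese, \L. Kosi\'nski, C. Liaw, D. Seco, A. Sola,
`Cyclic polynomials in two variables',
{\em Trans. Amer. Math. Soc.} {\bf 368} (2016), 8737--8754.

\bibitem{Br}
L. Brown,
`Invertible elements in the Dirichlet space',
{\em Canad. Math. Bull.} {\bf 33} (1990), 419--422.

\bibitem{BS}
L. Brown, A. Shields,
`Cyclic vectors in the Dirichlet space',
{\em Trans. Amer. Math. Soc.} {\bf 285} (1984), 269--303.

\bibitem{CFG}
B. Chen, X. Fang, F. Guo,
`The Brown--Shields conjecture: two approximation theorems and a counterexample',
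arXiv:2611.16997.

\bibitem{Dy}
E. M. Dyn'kin,
`The pseudoanalytic extension',
{\em J. Anal. Math.} {\bf 60} (1993), 45--70.

\bibitem{EKR}
O. El-Fallah, K. Kellay, T. Ransford,
`On the Brown--Shields conjecture for cyclicity in the Dirichlet space',
{\em Adv. Math.} {\bf 222} (2009), 2196--2214; arXiv:0809.4557.

\bibitem{FS}
P. J. Fitzsimmons, T. S. Salisbury,
`Capacity and energy for multiparameter Markov processes',
{\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 25} (1989), 325--350.

\bibitem{HS}
H. Hedenmalm, A. Shields,
`Invariant subspaces in Banach spaces of analytic functions',
{\em Michigan Math. J.} {\bf 37} (1990), 91--104.

\bibitem{KKRS}
G. Knese, \L. Kosi\'nski, T. Ransford, A. Sola,
`Cyclic polynomials in anisotropic Dirichlet spaces',
{\em J. Anal. Math.} {\bf 138} (2019), 23--47.

\bibitem{Ly}
R. Lyons,
`Random walks, capacity and percolation on trees',
{\em Ann. Probab.} {\bf 20} (1992), 2043--2088.

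\bibitem{Ma}
B. Malman,
`Polar Carleson zero set preventing Dirichlet cyclicity', arXiv:2611.32235.

\bibitem{PP}
M. Paparizos, G. Psaromiligkos,
`Weighted Carleson embedding on product of trees in general dimension', arXiv:2611.29082.

\bibitem{RS1}
S. Richter, C. Sundberg,
`A formula for the local Dirichlet integral',
{\em Michigan Math. J.} {\bf 38} (1991), 355--379.

\bibitem{RS3}
S. Richter, C. Sundberg,
`Invariant subspaces of the Dirichlet shift and pseudocontinuations',
{\em Trans. Amer. Math. Soc.} {\bf 341} (1994), 863--879.

\bibitem{RF}
J. L. Rubio de Francia,
`Factorization theory and $A_p$ weights',
{\em Amer. J. Math.} {\bf 106} (1984), 533--547.

\bibitem{Ru}
W. Rudin,
{\em Function Theory in Polydiscs}, Benjamin, New York, 1969.

\bibitem{Sa}
J. Sampat,
`Complete characterization of cyclic polynomials on polyballs', arXiv:2611.37886.

\end{thebibliography}
\end{document}
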